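\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\ei}{\epsilon_\infty}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Klein-Gordon scattering with non-positive energy]{A short proof of asymptotic completeness for Klein-Gordon equations with non-positive energy}
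\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the charged Klein-Gordon equation
\[
(\p_t-iv(x))^2\phi+\epsilon^2(x,D_x)\phi=0,
\]
where $\epsilon^2$ is a long-range perturbation of $-\Delta+m^2$, $m>0$, and the conserved energy may be indefinite. G\'erard proved that its short- and long-range wave operators exist and are complete. We obtain both theorems by one short argument: we split off a finite dimensional invariant subspace and apply the Enss method to what remains. The proof needs no functional calculus on Krein spaces, no Mourre estimate and no pseudo-differential calculus. It also removes the sign condition on the long-range potential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Klein-Gordon equations with non-positive energy}
A charged scalar field in a static electromagnetic background obeys
\begin{equation}\label{KG}
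(\p_t-iv(x))^2\phi+\epsilon^2\phi=0,\qquad (t,x)\in\R\times\R^d.
\end{equation}
Here $v$ is the electric potential, and the elliptic operator $\epsilon^2$ contains the metric, the magnetic potential and the mass. The Cauchy data $f=(\phi,-i\p_t\phi)$ evolve by $e^{-itB}$, where
\begin{equation}\label{defB}
B=-\begin{pmatrix}0&1\\ L&2v\end{pmatrix},\qquad L=\epsilon^2-v^2 .
\end{equation}
This evolution conserves the \emph{energy}
\[
h[f,g]=(f_0|Lg_0)+(f_1|g_1).
\]
For large $v$ the form $h$ is indefinite, and $B$ can have non-real eigenvalues or Jordan blocks. The problem is to show that every solution which is $h$-orthogonal to the bound states is nevertheless asymptotically free.

\subsection{Scattering theory}
Kako \cite{K} constructed wave operators locally in energy for potentials $O(\jb x^{-2-\delta})$. The Pontryagin space theory of $B$ was developed by Langer, Najman and Tretter \cite{LNT}, among others. The complete result is due to G\'erard \cite[Thms.~4.3, 4.5]{G}. His proof uses the functional calculus for definitizable operators, an approximate diagonalization of $B$, a Mourre estimate and propagation estimates on a Krein space. In the long-range case it then composes three wave operators, the last of which is taken from the scattering theory of scalar pseudo-differential operators. Georgescu, Gérard and H\"afner \cite{GGH} later obtained resolvent estimates from a Mourre theory on Krein spaces, and pointed out that these give another route to scattering theory.

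\subsection{Description of the results}
We prove the two theorems of \cite{G} as special cases of Thm.~\ref{main}. Hypothesis (C) of \cite{G}, which fixes the sign of the long-range potential near infinity, is not needed. The proof rests on three observations.

First, $h$ is positive on an invariant subspace of finite codimension. Completeness can be proved by an argument modulo compact operators, and such an argument does not see the missing dimensions.

Second, there is no need to diagonalize $B$. If we apply it to the two-component waves $e^{i\varphi(x,\xi)}(1,-\lambda(\xi))$, the error is a differential operator acting on $e^{i\varphi}$, which we compute explicitly.

Third, the long-range part of $\varphi$ can be moved into the amplitude. Boundedness, compactness and propagation then all follow by integrating by parts in a single kernel.

The scheme of Sect.~\ref{sec-wave} is that of Enss \cite{E}, in the form with time-independent modifiers due to Isozaki and Kitada \cite{IK}; see \cite{T} for a recent account for discrete Schr\"odinger operators. Solving the eikonal equation by iteration along straight rays is a device of Yafaev \cite{Y}. Separating the non-positive part of the spectrum is standard in Pontryagin spaces \cite{B,LNT}. What we add is the observation that these tools apply directly to $B$.

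Besides textbook spectral theory and stationary phase, we quote two results. One is Pontryagin's invariant subspace theorem. The other is the absence of positive eigenvalues for Schr\"odinger operators \cite{KT}, which serves, as in \cite{G}, only to exclude embedded eigenvalues.

\subsection{Plan of the paper}
Sect.~\ref{sec-KG} gives the hypotheses and the reduction to a Hilbert space. The results are stated in Sect.~\ref{sec-main}. Sect.~\ref{sec-tech} contains the estimates on phases and oscillatory integrals, and Sect.~\ref{sec-wave} the proof of the main theorem. Appendix~\ref{app}, which is not used in that proof, shows that bounded modifiers exist.

\subsection{Notation}
The scalar product $(\cdot|\cdot)$ of $L^2=L^2(\R^d)$ is antilinear in its first argument, and $\hat u$ is the unitary Fourier transform. We set $D=-i\p_x$ and $\jb x=(1+x^2)^{1/2}$. The symbol $\ei$ denotes both $(\xi^2+m^2)^{1/2}$ and $(D^2+m^2)^{1/2}$. We write $X\simeq Y$ if $X-Y$ is compact. The Schwartz space is $\cS$, and
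\[
\cD=\{u\in\cS:\hat u\in C_0^\infty(\R^d\setminus\{0\})\}.
\]
A smooth function $a$ on $\R^d\times(\R^d\setminus\{0\})$ belongs to $S^\ell$ if
\[
|\p_x^\alpha\p_\xi^\beta a(x,\xi)|\le C_{\alpha\beta}\jb x^{\ell-|\alpha|},\qquad\text{locally uniformly in }\xi\neq0 .
\]
This includes functions of $x$ alone. We say that $a\in S^\ell$ \emph{on} $\Gamma$ if the bounds hold at the points of $\Gamma$.

\section{The Klein-Gordon equation}\label{sec-KG}

\subsection{Assumptions}
Let $d\ge1$, $m>0$ and
\[
\epsilon^2=c(x)^{-1}(D-\vec b(x))\cdot A(x)(D-\vec b(x))\,c(x)^{-1}+m^2(x).
\]
All coefficients and potentials are real, and $A(x)$ is symmetric. We keep the hypotheses (A) of \cite{G}:
\begin{itemize}
\item[(A1)] $A(x)$, $c(x)$, $m(x)$ are bounded below by a positive constant, and $A-1$, $\vec b$, $c-1$, $m(x)-m$ belong to $S^{-\mu_0}$, with $\mu_0>0$;
\item[(A2)] $v^k\epsilon^{-k}$ is compact on $L^2$ for $k=1,2$;
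\item[(A3)] $0$ is not an eigenvalue of $L$;
\item[(A4)] $v=v_l+v_s$, where $v_l\in S^{-\mu_l}$ with $\mu_l>0$, and $\jb x^{\mu_s}v_s^k\epsilon^{-k}$ is bounded for $k=1,2$, with $\mu_s>1$.
\end{itemize}
We fix $0<\mu<1$ with $\mu\le\min(\mu_0,\mu_l,\mu_s-1)$. It can be decreased at will. The Weyl symbol $\tilde\epsilon^2(x,\xi)$ of $\epsilon^2$ is a real quadratic polynomial in $\xi$, whose coefficients differ from those of $\xi^2+m^2$ by elements of $S^{-\mu_0}$.

The operator $L$ is selfadjoint on $H^2$ and bounded below, with form domain $H^1$ and essential spectrum $[m^2,\infty)$. By (A3) it is invertible. Hence the energy space $\cE=H^1\oplus L^2$ with the form $h$ is a \emph{Pontryagin space}: it is the $h$-orthogonal sum of a Hilbert space and of a finite dimensional negative definite space. The dimension of the latter is called the \emph{index}.

The operator $B$, with domain $H^2\oplus H^1$, has the bounded inverse
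\[
Rf=\big(L^{-1}(2vf_0-f_1),\,-f_0\big).
\]
Since $h[f,Rg]=2(f_0|vg_0)-(f_0|g_1)-(f_1|g_0)$ is hermitian, $R$ is selfadjoint for $h$. The \emph{symplectic form} of \eqref{KG} is
\begin{equation}\label{sympl}
\omega(f,g)=i\,h[f,B^{-1}g].
\end{equation}
A subscript $\infty$ refers to the free equation, for which $v=0$ and $\epsilon=\ei$. Thus $\cE_\infty$ is $\cE$ with the Hilbert scalar product $h_\infty$.

\begin{lemma}\label{weyl}
One has $R\simeq R_\infty$. Outside $[-1/m,1/m]$, the spectrum of $R$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{lemma}

\begin{proof}
The maps $v:H^1\to L^2$ and $L-\ei^2:H^2\to H^{-1}$ are compact, by (A2) and because the coefficients of $\epsilon^2-\ei^2$ vanish at infinity. Hence $L^{-1}v:H^1\to H^1$ and $\ei^{-2}-L^{-1}=\ei^{-2}(L-\ei^2)L^{-1}:L^2\to H^1$ are compact, which gives $R\simeq R_\infty$. The spectrum $[-1/m,1/m]$ of $R_\infty$ has connected complement, so the analytic Fredholm theorem gives the second claim.
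\end{proof}

\subsection{Eigenvalues and critical points}
The hypotheses (B) of \cite{G} are:
\begin{itemize}
\item[(B1)] $v=v_1+v_2$, where $\p^\alpha v_1=O(\jb x^{-\delta-|\alpha|})$ for $|\alpha|\le2$ and some $\delta>0$, and $v_2\in L^d$ has compact support;
\item[(B2)] $\pm m$ are not critical points of $B$: there is a real polynomial $p$ with $h[f,p(B)f]\ge0$ on $\Dom B^{\deg p}$ and $p(\pm m)\ne0$.
\end{itemize}
We only use the following consequence:
\begin{itemize}
\item[(N)] if $Bf=\zeta f$ with $f\neq0$, $\zeta\in\R$ and $|\zeta|\ge m$, then $h[f,f]\ne0$.
\end{itemize}

\begin{lemma}\label{neutral}
Hypotheses {\rm(A)} and {\rm(B)} imply {\rm(N)}.
\end{lemma}

\begin{proof}
Let $Bf=\zeta f$. Suppose first that $\zeta=\pm m$ and $h[f,f]=0$. The Cauchy-Schwarz inequality for the form $h[\cdot,p(B)\cdot]$ gives $p(\zeta)h[g,f]=0$ for all $g$ in the dense space $\Dom B^{\deg p}$. Hence $f=0$.

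Now let $\zeta$ be real with $|\zeta|>m$. Then $f_1=-\zeta f_0$ and $\epsilon^2f_0=(\zeta+v)^2f_0$. We show that $f_0=0$, following \cite[Prop.~3.1]{G} when $d\geq 2$. We use this special case of the theorem of Koch and Tataru for asymptotically flat operators \cite[Thm.~11]{KT}:

\emph{Let $d\geq2$ and assume {\rm(A1)}. Let $V$ be real and satisfy the bounds imposed on $v_1$, and let $W\in L^{d/2}\cap L^2$ be real with compact support. If $u\in H^2$ and $(\epsilon^2-m^2+V+W)u=Eu$ with $E>0$, then $u=0$.}

It applies with $V=-2\zeta v_1-v_1^2$, $W=-2(\zeta+v_1)v_2-v_2^2$ and $E=\zeta^2-m^2$, since $v^2\in L^2_{\rm loc}$ by (A2).

If $d=1$, the function $w=c^{-1}e^{-i\int_0^x\vec b}f_0\in H^1$ solves $-(Aw')'=qw$, with $q=c^2((\zeta+v)^2-m^2(x))$. Near $+\infty$ the function $Aq$ has a positive limit and an integrable derivative, and $F=|Aw'|^2+Aq|w|^2$ satisfies $F'=(Aq)'|w|^2$. By Gronwall's lemma, $F$ either vanishes there or has a positive limit. As $F$ is integrable near $+\infty$, it vanishes, and so $w=0$.
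\end{proof}

\subsection{Bound and scattering states}
Let $\cE_{\rm pp}(B)$ be the closed span of all generalized eigenspaces of $B$, and let $\cE_{\rm scatt}(B)$ be its $h$-orthogonal complement.

We recall two classical facts \cite[Chap.~IX]{B}. A finite dimensional non-degenerate subspace of a Pontryagin space is complemented by its orthogonal, which is again a Pontryagin space, and the two indices add up. Next, by Pontryagin's theorem \cite{P}, \emph{a bounded selfadjoint operator on a Pontryagin space of nonzero index has an eigenvector $f$ with $h[f,f]\le0$.}

\begin{proposition}\label{split}
Assume {\rm(A)} and {\rm(N)}. Then $\cE$ is the $h$-orthogonal sum of two closed $R$-invariant subspaces $\cF$ and $\cH$ such that:
\begin{enumerate}
\item $\dim\cF<\infty$, and $(\cH,h)$ is a Hilbert space whose norm is equivalent to that of $\cE$;
\item the part $B_\cH$ of $B$ in $\cH$ is selfadjoint, and its continuous subspace is $\cE_{\rm scatt}(B)$;
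\item $g(B_\cH)\simeq g(B_\infty)$ as maps from $\cH$ to $\cE$, for all $g\in C_0^\infty(\R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Among the finite dimensional, non-degenerate, $R$-invariant subspaces, choose $\cF$ with the largest index. Then $\cH=\cF^\perp$ is $R$-invariant. Suppose that its index is nonzero, and take $0\ne f\in\cH$ with $Rf=zf$ and $h[f,f]\le0$. Note that $z\neq0$.

If $h[f,f]<0$, set $\cG=\mathbb Cf$. If $h[f,f]=0$, then $z\notin[-1/m,1/m]$ by (N). By Lemma~\ref{weyl}, the Riesz projection of $R|_\cH$ for $\{z,\bar z\}$ then has finite rank, and we let $\cG$ be its range. This projection is selfadjoint for $h$, so $\cG$ is non-degenerate. In both cases $\cG$ is invariant, non-degenerate and not positive definite. Thus $\cF\oplus\cG$ has a larger index than $\cF$. This contradiction proves (1).

The operator $B_\cH$ is the inverse of the injective selfadjoint operator $R|_\cH$, hence is selfadjoint. Since $\cF$ is spanned by generalized eigenvectors, $\cE_{\rm pp}(B)$ is the sum of $\cF$ and of the pure point subspace of $B_\cH$. This proves (2).

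By Lemma~\ref{weyl}, $q(R)\simeq q(R_\infty)$ for all polynomials $q$. Approximating the continuous function $z\mapsto g(1/z)$ by polynomials, uniformly on the spectra of $R|_\cH$ and $R_\infty$, we get (3).
\end{proof}

We denote by $P$ the projection onto $\cH$ along $\cF$. The group $e^{-itB}$ is the direct sum of a matrix exponential on $\cF$ and of a unitary group on $\cH$. In particular
\begin{equation}\label{P}
1-P\text{ has finite rank},\qquad \sup_{t\in\R}\|e^{itB}P\|<\infty .
\end{equation}

\section{Main results}\label{sec-main}

\subsection{Modifiers}
For $\nu=\pm$ we set
\[
\lambda_\nu(\xi)=\nu\ei(\xi),\qquad \iota_\nu u=2^{-1/2}(\ei^{-1}u,-\nu u).
\]
Then $\iota_+\oplus\iota_-:L^2\oplus L^2\to\cE_\infty$ is unitary, and $B_\infty\iota_\nu=\iota_\nu\lambda_\nu(D)$.

\begin{definition}
A \emph{phase} is a real function $\varphi=x\cdot\xi+\Phi$ with $\Phi\in S^{1-\mu}$. It is \emph{$\nu$-admissible} if the function
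\[
r_\varphi=\tilde\epsilon^2(x,\nabla_x\varphi)-(\lambda_\nu(\xi)+v_l(x))^2,
\]
which always belongs to $S^{-\mu}$, is in $S^{-1-\mu}$ on $\{|x\cdot\xi|\ge\frac12|x||\xi|\}$.
\end{definition}

Given a $\nu$-admissible phase $\varphi_\nu$ for each $\nu$, we set for $u\in\cD$
\begin{equation}\label{T0}
j_\nu u(x)=(2\pi)^{-d/2}\int e^{i\varphi_\nu(x,\xi)}\hat u(\xi)\,d\xi,\qquad
T_0\,\iota_\nu u=(j_\nu\oplus j_\nu)\,\iota_\nu u .
\end{equation}
This defines $T_0$ on the dense subspace $\cD\oplus\cD$ of $\cE_\infty$. It takes values in $\cE$ by Lemma~\ref{bounded}.

\subsection{Existence and completeness of wave operators}

\begin{theorem}\label{main}
Assume {\rm(A)}, and either {\rm(B)} or {\rm(N)}. Let $\varphi_\pm$ be admissible phases. Then:
\begin{enumerate}
\item for each $f\in\cD\oplus\cD$ there is exactly one $\Omega^\pm f\in\cE_{\rm scatt}(B)$ such that
\[
\lim_{t\to\pm\infty}\big\|e^{-itB}\Omega^\pm f-T_0e^{-itB_\infty}f\big\|_\cE=0;
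\]
\item $\Omega^\pm$ extend to unitary maps from $(\cE_\infty,h_\infty)$ onto $(\cE_{\rm scatt}(B),h)$, which are bounded and symplectic and satisfy $e^{-itB}\Omega^\pm=\Omega^\pm e^{-itB_\infty}$;
\item if $j_\pm$ are bounded on $L^2$ and $H^1$, then {\rm(1)} holds for all $f\in\cE_\infty$.
\end{enumerate}
\end{theorem}

The proof is in Sect.~\ref{sec-wave}. The two theorems of \cite{G} follow at once.

\begin{corollary}[Short-range case]
Assume {\rm(A)} with $\mu_0>1$ and $v_l=0$, and {\rm(B)}. Then {\rm(1)} and {\rm(2)} hold for all $f\in\cE_\infty$, with $T_0=1$.
\end{corollary}

\begin{proof}
If $\mu\le\mu_0-1$, the phases $\varphi_\pm=x\cdot\xi$ are admissible.
\end{proof}

The long-range modifier of \cite[Def.~4.4]{G} is
\[
T=\frac\tau2\begin{pmatrix}j_+-j_-&-(j_++j_-)\ei^{-1}\\-(j_++j_-)\ei&j_+-j_-\end{pmatrix},\qquad\tau\in\{1,-1\}.
\]
Its phases solve $\nu\tilde\epsilon(x,\nabla_x\varphi_\nu)-v_l=\nu\ei(\xi)$ for large $|x|$ in the cones $|x\cdot\xi|\ge\frac12|x||\xi|$, locally uniformly in $\xi\ne0$. They are therefore admissible. The operators $j_\pm$ there are bounded on $L^2$ and $H^1$; see also Lemma~\ref{A1}.

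\begin{corollary}[Long-range case]
Assume {\rm(A)} and {\rm(B)}. Let $\varphi_\pm$ be any admissible phases with $j_\pm$ bounded on $L^2$ and $H^1$. Then {\rm(1)} and {\rm(2)} hold for all $f\in\cE_\infty$ with $T$ in place of $T_0$, for either value of $\tau$ and whatever the sign of $v_l$.
\end{corollary}

\begin{proof}
Multiplying out, we find $T\iota_\nu=\tau\nu\,T_0\iota_\nu$, that is, $T=\tau T_0\sgn(B_\infty)$. The operator $\tau\sgn(B_\infty)$ is unitary on $\cE_\infty$ and commutes with $B_\infty$, so it is also symplectic. The wave operators for $T$ are $\tau\Omega^\pm\sgn(B_\infty)$.
\end{proof}

\section{Technical estimates}\label{sec-tech}

We fix $\nu$ and write $\lambda=\lambda_\nu$. From now on the sign $\pm$ refers to the direction of time. Let $\gamma(x,\xi)$ be the cosine of the angle between $x$ and the velocity $\nabla\lambda(\xi)=\xi/\lambda(\xi)$. For $|\sigma|<1$ set
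\[
\Gamma^\pm_\sigma=\{(x,\xi):\ \pm x\cdot\nabla\lambda(\xi)\ge\sigma|x||\nabla\lambda(\xi)|\}.
\]
Moving $x$ in the direction $\nabla\lambda$ decreases this angle. Hence for $(x,\xi)\in\Gamma^+_\sigma$ and $t\ge0$ we have
\begin{equation}\label{geom}
(x+t\nabla\lambda,\xi)\in\Gamma^+_\sigma,\qquad|x+t\nabla\lambda|\ge2\delta(|x|+t),
\end{equation}
with $\delta>0$ depending on $\sigma$ and locally uniform in $\xi\ne0$. We give the proofs for the $+$ sign. For the other sign one reverses the rays.

\subsection{Extension of the phases}
To split an arbitrary state into outgoing and incoming parts, we need phases which are accurate on more than a half-space.

\begin{lemma}\label{extend}
Let $\varphi$ be $\nu$-admissible. There are phases $\psi^\pm$ such that $\psi^\pm=\varphi$ on $\Gamma^\pm_{3/4}$, and $r_{\psi^\pm}\in S^{-1-\mu}$ on $\Gamma^\pm_{-1/2}$.
\end{lemma}

\begin{proof}
Since $\tilde\epsilon^2$ is quadratic in $\xi$, for a phase $\psi$ and $\Psi\in S^{1-\mu}$ we have
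\begin{equation}\label{lin}
r_{\psi+\Psi}=r_\psi+2\lambda\nabla\lambda\cdot\nabla_x\Psi+w\cdot\nabla_x\Psi,\qquad w\in S^{-\mu}.
\end{equation}
The same holds with all estimates restricted to a cone.

Using a cutoff in $\gamma$ and $|x|$, write $r_\varphi=r_0+r_1$, where $r_0\in S^{-1-\mu}$, and $r_1\in S^{-\mu}$ vanishes on $\Gamma^+_{3/4}$. Suppose that $r_k$ is smooth, vanishes on $\Gamma^+_{3/4}$ and is in $S^{-k\mu}$ on $\Gamma^+_{-3/4}$. Set
\[
\Psi_k(x,\xi)=\frac1{2\lambda}\int_0^\infty r_k(x+s\nabla\lambda,\xi)\,ds .
\]
The ray lies in $\Gamma^+_{3/4}$ once $s|\nabla\lambda|\ge7|x|$, so the integral is over a range $s\le C|x|$. By \eqref{geom}, $\Psi_k$ vanishes on $\Gamma^+_{3/4}$ and is in $S^{1-k\mu}$ on $\Gamma^+_{-3/4}$. Moreover $2\lambda\nabla\lambda\cdot\nabla_x\Psi_k=-r_k$. By \eqref{lin}, adding $\Psi_k$ to the phase replaces the error $r_0+r_k$ by $r_0+r_{k+1}$, where $r_{k+1}=w\cdot\nabla_x\Psi_k$ satisfies the induction hypothesis.

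We stop when $(k+1)\mu\ge1+\mu$, and set $\psi^+=\varphi+\theta(\Psi_1+\dots+\Psi_k)$. Here $\theta\in S^0$ is supported in $\Gamma^+_{-3/4}$ and equals $1$ on $\Gamma^+_{-1/2}\cap\{|x|\ge1\}$.
\end{proof}

\subsection{Oscillatory integrals}
Fix a compact set $K\subset\R^d\setminus\{0\}$. A \emph{weight} is a function $\rho\ge0$ on $\R^d$ with
\[
\|\rho\|_{\rm ul}:=\sup_y\|\rho\|_{L^2(|x-y|\le1)}<\infty.
\]
We write $a\prec\rho$ if $a(x,\xi)$ is measurable in $x$, smooth in $\xi$, supported in $\xi\in K$, and $|\p_\xi^\beta a|\le C_\beta\rho(x)$ for all $\beta$. No regularity in $x$ is required. For a phase $\psi=x\cdot\xi+\Phi$ we set
\[
I_\psi(a)u(x)=(2\pi)^{-d/2}\int e^{i\psi(x,\xi)}a(x,\xi)\hat u(\xi)\,d\xi,
\]
and we write $I_0$ when $\Phi=0$. The kernel of $I_\psi(a)e^{-it\lambda(D)}I_\psi(b)^*$ is
\begin{equation}\label{kernel}
k_t(x,y)=(2\pi)^{-d}\int e^{i(x-y)\cdot\xi-it\lambda(\xi)}\Big[e^{i(\Phi(x,\xi)-\Phi(y,\xi))}a(x,\xi)\overline{b(y,\xi)}\Big]d\xi .
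\end{equation}
We treat the bracket as the amplitude. Integrating $\nabla_x\p_\xi^\beta\Phi=O(\jb x^{-\mu})$ along the segment $[x,y]$ gives
\begin{equation}\label{holder}
|\p_\xi^\beta(\Phi(x,\xi)-\Phi(y,\xi))|\le C_\beta|x-y|^{1-\mu}.
\end{equation}
So each $\xi$-derivative of the bracket costs at most a factor $\jb{x-y}^{1-\mu}$.

We use non-stationary phase in the following form. Let $\Lambda\ge1$ and $g\in C_0^\infty(K)$, and let $\vartheta$ be real. Suppose that on $\supp g$
\[
|\nabla\vartheta|\ge\Lambda/C,\qquad|\p^\beta\vartheta|\le C_\beta\Lambda\ \ (|\beta|\ge2),\qquad|\p^\beta g|\le C_\beta\Lambda^{(1-\mu)|\beta|}\ \ (|\beta|\ge0).
\]
Each integration by parts with $|\nabla\vartheta|^{-2}\nabla\vartheta\cdot D_\xi$ then gains $\Lambda^{-\mu}$, and hence
\begin{equation}\label{NS}
\int e^{i\vartheta}g\,d\xi=O(\Lambda^{-N})\quad\text{for all }N.
\end{equation}

\begin{lemma}\label{bounded}
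Let $\psi$ be a phase and $\rho$ a weight.
\begin{enumerate}
\item If $a\prec\rho$, then $\|I_\psi(a)\|\le C\|\rho\|_{\rm ul}$ on $L^2$, where $C$ depends on $a$ only through the constants $C_\beta$.
\item If $a\prec\jb x^{-\mu}\rho$, then $I_\psi(a)$ is compact.
\item If $a,b\prec1$, then $I_\psi(a)I_\psi(b)^*\simeq I_0(a)I_0(b)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $b=a$ and $t=0$ in \eqref{kernel}. By \eqref{holder} and \eqref{NS} with $\Lambda=|x-y|$, we have $|k_0(x,y)|\le C\rho(x)\rho(y)\jb{x-y}^{-d-1}$. Now use
\[
2\rho(x)\rho(y)|u(x)u(y)|\le\rho(y)^2|u(x)|^2+\rho(x)^2|u(y)|^2.
\]
For bounded $u$ with compact support we get
\[
\|I_\psi(a)^*u\|^2\le C\iint\rho(y)^2\jb{x-y}^{-d-1}|u(x)|^2\,dx\,dy\le C\|\rho\|_{\rm ul}^2\|u\|^2 .
\]

(2) The operator $1_{|x|\le n}I_\psi(a)$ is Hilbert-Schmidt, and the remainder has norm $O(n^{-\mu})$ by (1).

(3) As in (1), the kernel of the difference is $O(\jb{x-y}^{-d-1})$. It tends to $0$ when $|x|\to\infty$ with $|x-y|$ bounded, because $\Phi(x,\xi)-\Phi(y,\xi)\to0$ there, uniformly on $K$. By Schur's test the difference is a norm limit of operators with bounded, compactly supported kernels.
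\end{proof}

\subsection{Propagation estimates}

\begin{proposition}\label{prop}
Let $\psi$ be a phase, $\rho$ a weight, $\ell>0$ and $-1<\sigma<\sigma'<1$. Let $a\prec\rho$ satisfy $|\p_\xi^\beta a|\le C_\beta\jb x^{-\ell}\rho(x)$ on $\Gamma^\pm_\sigma$. Let $b\prec1$ be supported in $\Gamma^\pm_{\sigma'}$, and let $u\in\cS$. Then, as $t\to\pm\infty$,
\[
\|I_\psi(a)e^{-it\lambda(D)}I_\psi(b)^*\|=O(|t|^{-\ell}),\qquad\|I_\psi(a)e^{-it\lambda(D)}u\|=O(|t|^{-\ell}).
\]
\end{proposition}

\begin{proof}
Choose $\sigma''\in(\sigma,\sigma')$, and a smooth function $\theta$ of $\gamma$ which vanishes for $\gamma\le\sigma$ and equals $1$ for $\gamma\ge\sigma''$. Let $\delta$ be the constant of \eqref{geom} for $\sigma'$ and $K$. Write $a=a_1+a_2$ with $a_1=1_{|x|\ge\delta t}\,\theta a$. By Lemma~\ref{bounded}(1), $\|I_\psi(a_1)\|=O(t^{-\ell})$.

On the support of $a_2(x,\xi)\overline{b(y,\xi)}$, the point $z=y+t\nabla\lambda(\xi)$ satisfies $\gamma(z,\xi)\ge\sigma'$ and $|z|\ge2\delta(|y|+t)$. Also, either $|x|\le\delta t\le|z|/2$, or $\gamma(x,\xi)\le\sigma''$. In the second case the angle between $x$ and $z$ is bounded below. In both cases $|x-z|\geq(|x|+|z|)/C$, and therefore
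\[
|x-y-t\nabla\lambda(\xi)|\ge\Lambda/C,\qquad\Lambda:=|x|+|y|+t .
\]
By \eqref{NS}, the kernel \eqref{kernel} for $a_2$ is $O(\rho(x)\Lambda^{-N})$ for all $N$. Its Hilbert-Schmidt norm thus decays faster than any power of $t$. This proves the first estimate.

For the second, note that $I_\psi(a_2)e^{-it\lambda(D)}u(x)$ is the integral \eqref{kernel} at $y=0$, with $\overline{b(0,\xi)}=(2\pi)^{d/2}e^{i\Phi(0,\xi)}\hat u(\xi)$. Since $(0,\xi)\in\Gamma^+_{\sigma'}$, the same bound applies.
\end{proof}

\begin{lemma}\label{isom}
For $u\in\cD$ one has $\|j_\nu e^{-it\lambda(D)}u\|\to\|u\|$ as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
Write $\varphi_\nu=x\cdot\xi+\Phi$ and $w_t=j_\nu e^{-it\lambda(D)}u$. Since $|\nabla\lambda|<1$, the region $|x|\ge2t$ is negligible, by \eqref{NS} with $\Lambda=|x|+t$. For $|y|\le2$ we have
\[
w_t(ty)=(2\pi)^{-d/2}\int e^{it(y\cdot\xi-\lambda(\xi)+t^{-1}\Phi(ty,\xi))}\hat u(\xi)\,d\xi .
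\]
The term $t^{-1}\Phi(ty,\xi)$ and all its $\xi$-derivatives are $O(t^{-\mu})$ near $\supp\hat u$, uniformly in $y$. The Hessian $\lambda''$ is definite, and $\nabla\lambda$ is a diffeomorphism of $\R^d$ onto the open unit ball. The stationary phase theorem \cite[Thms.~7.7.1, 7.7.5]{H}, which is uniform under such perturbations of the phase, gives
\[
t^d|w_t(ty)|^2\longrightarrow\begin{cases}|\hat u(\xi)|^2/|\det\lambda''(\xi)|&\text{if }y=\nabla\lambda(\xi),\\0&\text{if }|y|\ge1,\end{cases}
\]
uniformly for $|y|\le2$. The integral in $y$ of the limit is $\|u\|^2$.
\end{proof}

\section{Existence and completeness of wave operators}\label{sec-wave}

We assume (A) and (N), which suffices by Lemma~\ref{neutral}. We keep $\nu$ fixed and drop it from $\iota_\nu$, $\varphi_\nu$ and $j_\nu$. Let $\chi\in C_0^\infty(\R^d\setminus\{0\})$ be real, and let $K$ be a compact neighborhood of its support in $\R^d\setminus\{0\}$. For a phase $\psi=x\cdot\xi+\Phi$, define $J_\psi:L^2\to\cE$ by
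\[
J_\psi u=2^{-1/2}\big(I_\psi(\chi/\ei)u,\ -\nu I_\psi(\chi)u\big).
\]
By Lemma~\ref{bounded}(1), $J_\psi$ is bounded, with range in $\Dom B$. On $\cS$ we have $J_\varphi=T_0\iota\chi(D)$, and the phase $x\cdot\xi$ gives $\iota\chi(D)$. The norm of $f\in\cE$ is given by the $L^2$ norms of its \emph{components} $f_0$, $\p_kf_0$, $f_1$. Those of $J_\psi$ are computed from
\begin{equation}\label{deriv}
\p_kI_\psi(a)=I_\psi(i\xi_ka)+I_\psi(ia\,\p_{x_k}\Phi),\qquad a=a(\xi).
\end{equation}
The last term is compact by Lemma~\ref{bounded}(2).

Let $\psi^\pm$ be given by Lemma~\ref{extend}. Choose $\chi_1\in C_0^\infty(K)$ equal to $1$ on $\supp\chi$. With a partition of unity in $\gamma$, write $\chi_1(\xi)=b_++b_-$, where $b_\pm\prec1$ is supported in $\Gamma^\pm_{-1/4}$. We set
\[
J^\pm=J_{\psi^\pm},\qquad Q_\pm=I_{\psi^\pm}(b_\pm)^* .
\]

\subsection{Existence}

\begin{proposition}\label{exist}
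For $u\in\cD$ the limits
\[
W^\pm u=\lim_{t\to\pm\infty}e^{itB}P\,T_0\,\iota\,e^{-it\lambda(D)}u
\]
exist. They extend to isometries $W^\pm:L^2\to\cH$ with $e^{-itB}W^\pm=W^\pm e^{-it\lambda(D)}$. Moreover
\begin{equation}\label{WQ}
W^\pm\chi(D)Q_\pm\simeq J^\pm Q_\pm .
\end{equation}
\end{proposition}

\begin{proof}
\emph{The error term.} Inserting \eqref{defB}, we find for any phase $\psi$
\[
E_\psi:=BJ_\psi-J_\psi\lambda(D)=\big(0,\ -2^{-1/2}I_\psi(a_\psi)\big),
\]
where
\[
a_\psi=\frac{\chi}{\ei}\,e^{-i\psi}\big(\epsilon^2-(\lambda+v)^2\big)e^{i\psi}.
\]
Every term of $e^{-i\psi}\epsilon^2e^{i\psi}-\tilde\epsilon^2(x,\nabla_x\psi)$ contains a derivative of a coefficient or a second $x$-derivative of $\psi$, and so belongs to $S^{-1-\mu}$. Hence
\[
a_\psi=\frac\chi\ei\big(r_\psi-2(\lambda+v_l)v_s-v_s^2+r'\big),\qquad r'\in S^{-1-\mu}.
\]
Testing (A4) on the translates of a bump function shows that
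\[
\rho=1+\jb x^{1+\mu}(|v_s|+v_s^2)
\]
is a weight. Thus $a_\psi\prec\jb x^{-\mu}\rho$, and $E_\psi$ is compact. For $\psi=\psi^\pm$ we also have $|\p_\xi^\beta a_\psi|\le C_\beta\jb x^{-1-\mu}\rho$ on $\Gamma^\pm_{-1/2}$.

\emph{Cook's argument.} We have
\[
e^{itB}PJ^\pm e^{-it\lambda(D)}=PJ^\pm+i\int_0^te^{isB}PE_{\psi^\pm}e^{-is\lambda(D)}\,ds .
\]
We use \eqref{P} and Prop.~\ref{prop}, with $\sigma=-\frac12$, $\sigma'=-\frac14$ and $\ell=1+\mu$. Applied to $u\in\cS$, the integral converges as $t\to\pm\infty$. By density, the left side has a strong limit $Z^\pm$. Multiplied on the right by $Q_\pm$, the integral converges in operator norm, and its integrand is compact. Hence $Z^\pm Q_\pm\simeq PJ^\pm Q_\pm\simeq J^\pm Q_\pm$.

\emph{Return to the given phase.} Let $\theta$ be a smooth function of $\pm\gamma$, supported in $\Gamma^\pm_{3/4}$ and equal to $1$ on $\Gamma^\pm_{7/8}$. Split the amplitude $a$ of each component of $J_\varphi$ and $J^\pm$ as $\theta a+(1-\theta)a$. The first parts give the same operators, because $\varphi=\psi^\pm$ on $\Gamma^\pm_{3/4}$. The second parts vanish on $\Gamma^\pm_{7/8}$. By Prop.~\ref{prop},
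\[
(J_\varphi-J^\pm)e^{-it\lambda(D)}u\to0\quad\text{as }t\to\pm\infty,\qquad u\in\cS .
\]
So $W^\pm\chi(D)u$ exists and equals $Z^\pm u$. Since $\chi$ is arbitrary, $W^\pm$ exists on $\cD$. The intertwining relation follows by shifting $t$ in the limit.

\emph{Isometry.} Let $u\in\cD$, and take $\chi=1$ on $\supp\hat u$. Set $u_t=e^{-it\lambda(D)}u$ and $g_t=J_\varphi u_t$. Since $u_t\to0$ weakly, \eqref{P} gives
\begin{equation}\label{1-P}
(1-P)g_t\to0 .
\end{equation}
The operator $LI_\varphi(\chi/\ei)-I_\varphi(\chi\ei)$ has amplitude $a_\varphi+2\nu v\chi\prec\jb x^{-\mu}\rho$, so it is compact. Therefore
\[
2h[g_t,g_t]=(j\ei^{-1}u_t\,|\,j\ei u_t)+\|ju_t\|^2+o(1).
\]
By Lemma~\ref{isom} and polarization, the right side tends to $2\|u\|^2$. Hence $h[W^\pm u,W^\pm u]=\|u\|^2$. In particular $W^\pm$ extends to $L^2$ and $W^\pm\chi(D)=Z^\pm$, which proves \eqref{WQ}.
\end{proof}

\subsection{Completeness}
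We restore the index $\nu$ where needed, and set
\[
\Omega^\pm=W^\pm_+\iota_+^*+W_-^\pm\iota_-^*,
\]
where $\iota_\nu^*$ is the adjoint for $h_\infty$. By the intertwining relation, $\Ran W_\nu^\pm$ lies in the absolutely continuous subspace of $B_\cH$ associated with the half-line $\nu[m,\infty)$. The ranges for $\nu=+$ and $\nu=-$ are thus orthogonal. So $\Omega^\pm$ is an isometry from $\cE_\infty$ into $\cE_{\rm scatt}(B)$, which intertwines the two groups.

\begin{proposition}\label{complete}
One has $\Ran\Omega^\pm=\cE_{\rm scatt}(B)$.
\end{proposition}

\begin{proof}
For $a=a(\xi)$ supported in $\supp\chi$, Lemma~\ref{bounded}(3) gives
\[
\sum_\pm I_{\psi^\pm}(a)Q_\pm\simeq\sum_\pm I_0(a)I_0(b_\pm)^*=a(D).
\]
We apply this to each component, using \eqref{deriv}, and obtain $J^+Q_++J^-Q_-\simeq\iota\chi(D)$.

Now let $g\in C_0^\infty(\R)$ be real and supported in $\nu(m,\infty)$, and take $\chi=g\circ\lambda$. Then $g(B_\infty)=\iota\chi(D)\iota^*$. By Prop.~\ref{split}(3) and \eqref{WQ}, we have on $\cH$
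\begin{equation}\label{key}
g(B_\cH)=W^+\chi(D)Q_+\iota^*+W^-\chi(D)Q_-\iota^*+X,
\end{equation}
with $X$ compact.

Let $f\in\cE_{\rm scatt}(B)$ be orthogonal to $\Ran\Omega^+$, and set $f_t=e^{-itB}f$. The quantity $h[f_t,g(B_\cH)f_t]$ does not depend on $t$. We compute it from the three terms of \eqref{key}.

The first term gives $0$, since $\Ran\Omega^+$ is invariant under $e^{-itB}$. The second gives
\[
\big(I_{\psi^-}(b_-)e^{-it\lambda(D)}w\ \big|\ \iota^*f_t\big),\qquad w=\chi(D)(W^-)^*f .
\]
Here $\iota^*f_t$ is bounded and $b_-$ vanishes on $\Gamma^+_{1/2}$. By Prop.~\ref{prop} and the density of $\cS$, this term tends to $0$ as $t\to+\infty$. For the third term, recall that $f$ is in the continuous subspace of $B_\cH$. By the RAGE theorem \cite[Thm.~XI.115]{RS}, $\|Xf_t\|^2$ tends to $0$ in time average, hence along a sequence $t_n\to+\infty$.

We conclude that $h[f,g(B_\cH)f]=0$ for all such $g$ and both values of $\nu$. The spectral measure of $f$ is therefore carried by $\sigma(B_\cH)\cap[-m,m]$. This set is countable by Lemma~\ref{weyl}, while the measure has no atoms. Hence $f=0$.

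For $\Omega^-$, exchange the roles of the first two terms and let $t\to-\infty$.
\end{proof}

\subsection{Proof of Thm.~\ref{main}}
The group $e^{-itB}$ is unitary on $\cH$. Hence the limit in (1) follows from Prop.~\ref{exist} and \eqref{1-P}. For the same reason, two elements of $\cE_{\rm scatt}(B)$ with the same asymptotics coincide.

By Prop.~\ref{complete}, $\Omega^\pm$ is unitary onto $\cE_{\rm scatt}(B)$. It is bounded for the norm of $\cE$ by Prop.~\ref{split}(1). The intertwining relation gives $B^{-1}\Omega^\pm=\Omega^\pm B_\infty^{-1}$, so $\Omega^\pm$ is symplectic by \eqref{sympl}. This proves (2).

Under the assumption of (3), $T_0$ is bounded on $\cE$. The operators $e^{-itB}\Omega^\pm-T_0e^{-itB_\infty}$ are then uniformly bounded in $t$, and (1) extends by density. \qed

\appendix
\section{Existence of bounded modifiers}\label{app}

We show here that the assumptions on the phases in Thm.~\ref{main} can always be met. Let $\Sigma^\mu$ be the class called $S^{-1,1-\mu}$ in \cite{G}. It consists of the smooth functions on $\R^{2d}$ with
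\[
|\p_x^\alpha\p_\xi^\beta\Phi|\le C_{\alpha\beta}\jb x^{1-\mu-|\alpha|}\jb\xi^{-1-|\beta|}.
\]

\begin{lemma}\label{A1}
If $\varphi=x\cdot\xi+\Phi$ with real $\Phi\in\Sigma^\mu$, then the operator $j$ of \eqref{T0} is bounded on $L^2$ and $H^1$.
\end{lemma}

\begin{proof}
Let $\eta\in C_0^\infty(\R^d)$ be real and equal to $1$ near $0$, and set $\eta_n(\xi)=\eta(\xi/n)$. Consider the operators
\[
I_\varphi(\eta_n)I_\varphi(\eta_n)^*-\eta_n^2(D),\qquad I_\varphi(\eta_n\p_{x_k}\Phi)I_\varphi(\eta_n\p_{x_k}\Phi)^*.
\]
As in \eqref{kernel} and \eqref{holder}, their kernels are of the form $\int e^{i(x-y)\cdot\xi}g(x,y,\xi)\,d\xi$, with
\[
|\p_\xi^\beta g|\le C_\beta\jb\xi^{-1-|\beta|}\jb{x-y}^{(1-\mu)(|\beta|+1)},
\]
uniformly in $n$. For $|x-y|\le1$ such a kernel is $O(|x-y|^{1/2-d})$, being the Fourier transform of a symbol of order $-1$. For $|x-y|\ge1$ it is $O(|x-y|^{-d-1})$, by integration by parts. Schur's test gives bounds uniform in $n$. So $j$ and $I_\varphi(\p_{x_k}\Phi)$ are bounded on $L^2$. Finally, $\p_kj=j\p_k+iI_\varphi(\p_{x_k}\Phi)$.
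\end{proof}

\begin{lemma}
For $\mu$ small enough and $\nu=\pm$, there is a $\nu$-admissible phase with $\Phi\in\Sigma^\mu$.
\end{lemma}

\begin{proof}
We use the iteration of \cite{Y}. Decrease $\mu$ so that $1/\mu$ is not an integer, and let $N$ be the least integer with $N\mu>1$. On each half-space $\{\pm\gamma>0\}$, start from the phase $x\cdot\xi$, whose error $r_1$ is in $S^{-\mu}$. If the error is $r_k\in S^{-k\mu}$ with $k<N$, add
\[
\Psi_k=\frac1{2\lambda}\int_0^{\pm\infty}\big(r_k(x+s\nabla\lambda,\xi)-r_k(s\nabla\lambda,\xi)\big)\,ds .
\]
Write the integrand as $\int_0^1x\cdot\nabla_xr_k(\theta x+s\nabla\lambda,\xi)\,d\theta$. Using \eqref{geom} and $k\mu<1$, we get $\Psi_k\in S^{1-k\mu}$ on the half-space. By \eqref{lin}, the new error is in $S^{-(k+1)\mu}$. Gluing the two half-spaces with cutoffs, we obtain $\Phi^0\in S^{1-\mu}$ whose error is in $S^{-N\mu}$ on $\{|\gamma|\ge\frac12\}$.

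Let $0<\mu'<\min(\mu,N\mu-1)$. Take a locally finite partition of unity $\chi_n\in C_0^\infty(\R^d\setminus\{0\})$, and $\eta$ as in the previous proof. For fixed $n$, the function $\chi_n(\xi)(1-\eta(x/M))\Phi^0$ tends to $0$ in $\Sigma^{\mu'}$ as $M\to\infty$. Hence
\[
\Phi=\sum_n\chi_n(\xi)\big(1-\eta(x/M_n)\big)\Phi^0
\]
converges in $\Sigma^{\mu'}$ if $M_n$ grows fast enough. Locally in $\xi\ne0$ we have $\Phi=\Phi^0$ for large $|x|$. So $x\cdot\xi+\Phi$ is admissible, with $\mu'$ in place of $\mu$.
\end{proof}

\end{document}
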